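\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{\bf A short proof of the bi-Hamiltonian property\\ of St\"{a}ckel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of B\l aszak's theorem that every St\"{a}ckel
separable system has a bi-Hamiltonian lift of Gel'fand-Zakharevich type. The
bi-Hamiltonian chains are obtained by differentiating the separation relations
once, before the second bivector is known to be Poisson. The Jacobi identity for
the whole pencil then follows from the chains. The proof needs no
quasi-bi-Hamiltonian representation, no identity for the control matrix and no
computation of Schouten brackets, and it applies to arbitrary generalized
St\"{a}ckel separation relations.
\end{abstract}

\section{Introduction}

Separation of variables in the Hamilton-Jacobi equation reduces a Hamiltonian
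system with $n$ degrees of freedom to $n$ one-dimensional problems. In the form
given to the method by Sklyanin \cite{sk}, a separable system is described by $n$
relations, each of which ties the constants of motion to one pair of canonical
coordinates. When these relations are affine in the constants of motion one
speaks of a St\"{a}ckel system.

Bi-Hamiltonian geometry offers a way of finding such relations. It starts from a
Gel'fand-Zakharevich (GZ) system, which is generated by the polynomial Casimir
functions of a Poisson pencil \cite{gz}. Falqui and Pedroni \cite{fp} gave
conditions under which a GZ system separates. In the opposite direction, systems
of Benenti type were lifted to GZ form by Ibort, Magri and Marmo \cite{imm}, and
B\l aszak \cite{b} proved that every St\"{a}ckel system has such a lift.

The proof in \cite{b} takes two results from \cite{fp}: the quasi-bi-Hamiltonian
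representation of a separable system, and a differential identity for its control
matrix. It finds the nonzero entries of that matrix, derives a formula for the Lie
derivatives of an auxiliary Poisson tensor, and computes two Schouten brackets.
The chains come last. Later, Marciniak and B\l aszak obtained multi-Hamiltonian
representations from Miura maps, first for Benenti systems \cite{mb}, where
compatibility is quoted from an earlier calculation, and then for more general
systems whose separation relations are all copies of one curve \cite{bm}.

Here we prove the theorem of \cite{b} in its full generality, for the same
Hamiltonians and the same bivectors, by reversing the order of the argument. The
chains come first and require only the invertibility of the St\"{a}ckel matrix.
They provide Casimir functions of the pencil which, for large values of the pencil
parameter, complete the separation coordinates to a coordinate system. In these
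coordinates every term of the Jacobi identity is zero. The Poisson property and
the compatibility are thus obtained together. We also check the rank and
independence conditions in the definition of a GZ system, which are left implicit
in \cite{b}.

Several ingredients are borrowed. The construction of the lift is that of
\cite{b}. The one-forms $\theta_i$ used below are the counterparts, on the
extended phase space, of the eigenforms in \cite[Propositions 3.2 and 3.3]{fp},
and deriving involutivity from differentiated separation relations is standard.
Casimir functions of the second structure serve as coordinates in the Miura maps
of \cite{mb,bm}. That the Jacobi identity can be deduced from the presence of
Casimir functions is known for Dirac brackets \cite{ch}. Pencils with prescribed
polynomial Casimir functions are studied in \cite{pe}, where the Jacobi identity
is imposed through differential conditions. Our contribution is the observation
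that for St\"{a}ckel systems the chains can be proved first and then force this
identity for the whole pencil. No result of the cited papers is assumed in the
proof.

\section{St\"{a}ckel separation relations}

Let the phase space $M$ be a domain with canonical coordinates
$(\lambda,\mu)=(\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_n)$. A Liouville
integrable system on $M$ is given by $n$ commuting Hamiltonians $H_1,\dots,H_n$
that are functionally independent, which means that their differentials are
independent on a dense open set. It is a \emph{St\"{a}ckel system} with separation
coordinates $(\lambda,\mu)$ if
\begin{equation}
\sum_{r=1}^{n}S_i^r(\lambda_i,\mu_i)H_r=\psi_i(\lambda_i,\mu_i),
\qquad i=1,\dots,n, \label{gen}
\end{equation}
where all functions are smooth and the \emph{St\"{a}ckel matrix} $S=(S_i^r)$ is
invertible on $M$.

As in \cite{b}, we arrange the Hamiltonians in $m$ groups of sizes $n_k\geq1$,
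with $n_1+\dots+n_m=n$, and write the relations as
\begin{equation}
\sum_{k=1}^{m}\varphi_i^k(\lambda_i,\mu_i)\sum_{j=1}^{n_k}
\lambda_i^{n_k-j}H_j^{(k)}=\psi_i(\lambda_i,\mu_i),\qquad i=1,\dots,n.
\label{sep}
\end{equation}
This loses no generality, because (\ref{gen}) is the case $m=n$, $n_k=1$. We treat
every presentation (\ref{sep}), with or without the normalization $\varphi_i^m=1$
adopted in \cite{b}. The entries of $S$ are now $\varphi_i^k\lambda_i^{n_k-j}$,
and its invertibility says that for functions, or vector fields, $E_j^{(k)}$
\begin{equation}
\sum_{k=1}^{m}\varphi_i^k\sum_{j=1}^{n_k}\lambda_i^{n_k-j}E_j^{(k)}=0
\ \text{ for all } i
\quad\Longrightarrow\quad E_j^{(k)}=0\ \text{ for all } j,k. \label{inv}
\end{equation}

\section{Bi-Hamiltonian lift of St\"{a}ckel systems}

We first fix the terminology. Bivectors act on one-forms by the rule
\[
(X\wedge Y)\alpha=\langle\alpha,Y\rangle X-\langle\alpha,X\rangle Y .
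\]
Any bivector $\pi$, Poisson or not, defines a bracket
$\{f,g\}=\langle df,\pi\,dg\rangle$, and we call $f$ a \emph{Casimir function} of
$\pi$ if $\pi\,df=0$. In the expression
\begin{equation}
J(df_1,df_2,df_3)=\{f_1,\{f_2,f_3\}\}+\{f_2,\{f_3,f_1\}\}+\{f_3,\{f_1,f_2\}\}
\label{jac}
\end{equation}
the second derivatives of $f_1,f_2,f_3$ cancel by skew-symmetry. Hence $J$ is, at
each point, an alternating trilinear form on the cotangent space. The bivector is
\emph{Poisson} if $J=0$. Two Poisson bivectors $\pi_0,\pi_1$ are \emph{compatible}
if $\pi(z)=\pi_1-z\pi_0$ is Poisson for all $z\in\mathbb{R}$.

A \emph{GZ system} on a manifold of dimension $2n+m$ consists of two compatible
Poisson bivectors of generic rank $2n$ and of $m$ polynomials
\begin{equation}
h^{(k)}(z)=\sum_{j=0}^{n_k}z^{n_k-j}h_j^{(k)},\qquad n_1+\dots+n_m=n,
\label{poly}
\end{equation}
whose $n+m$ coefficients are functionally independent and which satisfy
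$\pi(z)\,dh^{(k)}(z)=0$ for every constant $z$. Comparing powers of $z$ turns the
last condition into the \emph{bi-Hamiltonian chains}
\begin{equation}
\pi_0\,dh_0^{(k)}=0,\qquad
\pi_0\,dh_j^{(k)}=\pi_1\,dh_{j-1}^{(k)}\quad(1\leq j\leq n_k),\qquad
\pi_1\,dh_{n_k}^{(k)}=0. \label{chain}
\end{equation}

The lift of the system (\ref{sep}) lives on $\mathcal{M}=M\times\mathbb{R}^m$,
with coordinates $(\lambda,\mu,c_1,\dots,c_m)$. Put $h_0^{(k)}=c_k$, and define the
other coefficients of (\ref{poly}) as the unique solution of the linear system
\begin{equation}
\sum_{k=1}^{m}\varphi_i^k(\lambda_i,\mu_i)\,h^{(k)}(\lambda_i)
=\psi_i(\lambda_i,\mu_i),\qquad i=1,\dots,n. \label{ext}
\end{equation}
They have the form
\begin{equation}
h_j^{(k)}=H_j^{(k)}-\sum_{l=1}^{m}F_j^{k,l}(\lambda,\mu)\,c_l,
\qquad 1\leq j\leq n_k, \label{aff}
\end{equation}
where, for fixed $l$, the $F_j^{k,l}$ are the components of
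$S^{-1}(\varphi_1^l\lambda_1^{n_l},\dots,\varphi_n^l\lambda_n^{n_l})^T$. Set
\begin{gather}
\pi_0=\sum_{i=1}^{n}\partial_{\lambda_i}\wedge\partial_{\mu_i},\qquad
X_j^{(k)}=\pi_0\,dh_j^{(k)}, \label{p0}\\
\pi_1=\sum_{i=1}^{n}\lambda_i\,\partial_{\lambda_i}\wedge\partial_{\mu_i}
+\sum_{k=1}^{m}X_1^{(k)}\wedge\partial_{c_k}. \label{p1}
\end{gather}
The fields $X_j^{(k)}$ are tangent to the level sets of $c$. On $M\times\{0\}$ they
are, by (\ref{aff}), the Hamiltonian vector fields of the $H_j^{(k)}$, so they do
lift the original system.

\medskip\noindent\textbf{Theorem} (B\l aszak \cite{b})\textbf{.}
\emph{For every St\"{a}ckel system (\ref{sep}), formulas (\ref{ext})--(\ref{p1})
define a GZ system on $\mathcal{M}$. More precisely:}
\begin{enumerate}
\item[(i)] \emph{the chains (\ref{chain}) hold, and all $h_j^{(k)}$ commute with
respect to both $\pi_0$ and $\pi_1$;}
\item[(ii)] \emph{$\pi_0$ and $\pi_1$ are compatible Poisson bivectors;}
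\item[(iii)] \emph{on a dense open subset of $\mathcal{M}$ the $n+m$ differentials
$dh_j^{(k)}$ are independent and both bivectors have rank $2n$.}
\end{enumerate}

\noindent\textbf{Proof.} (i) Differentiating (\ref{ext}) gives
\begin{equation}
\theta_i:=\sum_{k=1}^{m}\varphi_i^k\sum_{j=0}^{n_k}\lambda_i^{n_k-j}\,dh_j^{(k)}
=d\psi_i-\sum_{k=1}^{m}\sum_{j=0}^{n_k}h_j^{(k)}\,
d\bigl(\varphi_i^k\lambda_i^{n_k-j}\bigr). \label{theta}
\end{equation}
The right-hand side shows that \emph{$\theta_i$ is a combination of $d\lambda_i$
and $d\mu_i$ alone}. Therefore $\langle\theta_l,\pi_0\theta_i\rangle$ vanishes for
$l\neq i$, and it vanishes for $l=i$ by skew-symmetry. Since $\pi_0\,dc_k=0$, this
reads
\[
\sum_{k=1}^{m}\varphi_i^k\sum_{j=1}^{n_k}\lambda_i^{n_k-j}
\langle\theta_l,X_j^{(k)}\rangle=0,\qquad i,l=1,\dots,n,
\]
and (\ref{inv}) gives $\langle\theta_l,X_j^{(k)}\rangle=0$. We also have
$\langle\theta_l,\partial_{c_k}\rangle=0$. So the second sum in (\ref{p1})
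annihilates all the forms (\ref{theta}), and
\begin{equation}
\pi_1\theta_i=\lambda_i\,\pi_0\theta_i. \label{eig}
\end{equation}
Substitute the definition of $\theta_i$ and collect powers of $\lambda_i$, with
the convention $h_{n_k+1}^{(k)}=0$. In the $k$-th group the two highest powers drop
out, because $\pi_0\,dc_k=0$ and $\pi_1\,dc_k=X_1^{(k)}=\pi_0\,dh_1^{(k)}$. What
remains is
\[
\sum_{k=1}^{m}\varphi_i^k\sum_{j=1}^{n_k}\lambda_i^{n_k-j}
\bigl(\pi_1\,dh_j^{(k)}-\pi_0\,dh_{j+1}^{(k)}\bigr)=0,\qquad i=1,\dots,n.
\]
By (\ref{inv}) each parenthesis vanishes, which proves (\ref{chain}).

If $X$ is any of the vector fields in (\ref{p0}), then
$\langle\theta_i,X\rangle=\langle dc_k,X\rangle=0$, so (\ref{inv}) gives
$\langle dh_j^{(k)},X\rangle=0$. This is involutivity for $\pi_0$ and, by
(\ref{chain}), for $\pi_1$.

\medskip\noindent(ii) Let $J_z$ be the form (\ref{jac}) of $\pi(z)$, for a constant
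$z$. We evaluate it on any three distinct functions from the list
\begin{equation}
\lambda_1,\dots,\lambda_n,\quad\mu_1,\dots,\mu_n,\quad
h^{(1)}(z),\dots,h^{(m)}(z). \label{list}
\end{equation}
By (i), the $h^{(k)}(z)$ are Casimir functions of $\pi(z)$. Hence the only nonzero
$\pi(z)$-brackets within the list are
\[
\{\lambda_i,\mu_i\}=-\{\mu_i,\lambda_i\}=\lambda_i-z,
\]
and $\lambda_i-z$ commutes with every member of the list other than $\mu_i$. Thus
each of the three terms of (\ref{jac}) is zero.

Now fix a point of $\mathcal{M}$. There $z^{-n_k}dh^{(k)}(z)\to dc_k$ as
$z\to\infty$, so for all large $z$ the differentials of the functions (\ref{list})
are a basis of the cotangent space, and $J_z=0$ at this point. But $J_z$ is a
polynomial in $z$, so it vanishes at this point for every $z$. The point being
arbitrary, every $\pi(z)$ is Poisson, including $\pi_1=\pi(0)$. The bivector
$\pi_0$ is Poisson because its coefficients are constant.

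\medskip\noindent(iii) Let $u\in M$ be a point where the $dH_j^{(k)}$ are
independent. By (\ref{aff}), the $n\times n$ minors of the matrix
$\partial h_j^{(k)}/\partial(\lambda,\mu)$, $j\geq1$, at $(u,c)$ are polynomials in
$c$. One of them is nonzero at $c=0$, hence for a dense set of $c$. So these
$dh_j^{(k)}$, together with the $dc_k$, are independent on a dense open subset of
$\mathcal{M}$. Remove from it the hyperplanes $\lambda_i=0$. On the rest, the
$2n\times2n$ block of $\pi_1$ corresponding to $(\lambda,\mu)$ is invertible, and
the kernel of $\pi_1$ contains the $m$ independent forms $dh_{n_k}^{(k)}$. Hence
$\pi_1$ has rank $2n$ there, while $\pi_0$ has rank $2n$ everywhere.
\hfill$\square$

\medskip\noindent\textbf{Remark 1.} The two identities that \cite{b} takes from
\cite{fp} now follow as corollaries. Let $\pi_{1D}$ be the first sum in
(\ref{p1}). By (\ref{aff}) and involutivity, the chains say that
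\[
\pi_{1D}\,dh_j^{(k)}=\pi_0\,dh_{j+1}^{(k)}
+\sum_{l=1}^{m}F_j^{k,l}\,\pi_0\,dh_1^{(l)},\qquad 1\leq j\leq n_k .
\]
Both sides are affine in $c$. The constant term is the quasi-bi-Hamiltonian
representation of the $H_j^{(k)}$, and the linear terms are the identities for the
entries $F_j^{k,l}$ of the control matrix.

\medskip\noindent\textbf{Remark 2.} Parts (i) and (ii) hold locally for nonlinear
separation relations $\Phi_i(\lambda_i,\mu_i;H_1,\dots,H_n)=0$ with
$\det(\partial\Phi_i/\partial H_k)\neq0$. Take $m=n$ and $n_k=1$. Near any point of
$M\times\{0\}$ the implicit function theorem defines $h_1^{(k)}$, equal to $H_k$
at $c=0$, by
\[
\Phi_i\bigl(\lambda_i,\mu_i;\,c_1\lambda_i+h_1^{(1)},\dots,
c_n\lambda_i+h_1^{(n)}\bigr)=0,\qquad i=1,\dots,n.
\]
Let $\varphi_i^k$ be $\partial\Phi_i/\partial H_k$ evaluated at these arguments.
Then (\ref{inv}) holds near the point, and $\theta_i$ is again a combination of
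$d\lambda_i$ and $d\mu_i$. The proofs of (i) and (ii) used nothing else about the
separation relations.

\section{Examples}

Two examples show the objects of the proof in explicit form.

\medskip\noindent\textbf{Example 1.}\\
Take $m=1$ and $\varphi_i^1=1$, a case which includes the Benenti systems. Here $S$
is a Vandermonde matrix, and (\ref{ext}) is solved by
\[
h(z)=\sum_{j=1}^{n}z^{n-j}H_j+c\prod_{i=1}^{n}(z-\lambda_i).
\]
So the functions (\ref{list}) are local coordinates exactly where $z$ differs from
all $\lambda_i$. For $n=1$ and $H=\tfrac12\mu^2+\lambda$ the brackets of $\pi(z)$
are
\[
\{\lambda,\mu\}=\lambda-z,\qquad\{\lambda,c\}=\mu,\qquad\{\mu,c\}=c-1,
\]
with the Casimir function $h(z)=\tfrac12\mu^2+\lambda+c(z-\lambda)$. Although $dH$
has no zeros, $\pi_1$ vanishes at $(\lambda,\mu,c)=(0,0,1)$. Thus the restriction
to a dense open set in (iii) cannot be dropped.

\medskip\noindent\textbf{Example 2.}\\
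Take $n=m=2$ and, on the domain $\mu_1\neq\mu_2$, the relations
\[
\mu_iH_1^{(1)}+H_1^{(2)}=\psi_i(\lambda_i,\mu_i),\qquad i=1,2.
\]
The functions $\psi_1,\psi_2$ are arbitrary, so the relations need not come from a
single curve. With $g_i=\psi_i-\lambda_i(c_1\mu_i+c_2)$, the lifted Hamiltonians
are
\[
h_1^{(1)}=\frac{g_1-g_2}{\mu_1-\mu_2},\qquad
h_1^{(2)}=\frac{\mu_1g_2-\mu_2g_1}{\mu_1-\mu_2},
\]
and the forms (\ref{theta}) are
\[
\theta_i=d\psi_i-(c_1\mu_i+c_2)\,d\lambda_i
-\bigl(c_1\lambda_i+h_1^{(1)}\bigr)\,d\mu_i .
\]
Equation (\ref{eig}) reduces to
$\mu_i\,\pi_1\,dh_1^{(1)}+\pi_1\,dh_1^{(2)}=0$ for $i=1,2$. As $\mu_1\neq\mu_2$, we
obtain the two chains
\[
\pi_0\,dc_k=0,\qquad\pi_0\,dh_1^{(k)}=\pi_1\,dc_k,\qquad
\pi_1\,dh_1^{(k)}=0,\qquad k=1,2.
\]

\section{Summary}

The GZ representation of an arbitrary St\"{a}ckel system has been derived from two
facts: each separation relation involves one canonical pair, and the St\"{a}ckel
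matrix is invertible. These give (\ref{eig}) and hence the chains. The chains in
turn show that, in the coordinates (\ref{list}), the pencil is
$\sum_i(\lambda_i-z)\,\partial_{\lambda_i}\wedge\partial_{\mu_i}$, for which the
Jacobi identity holds term by term.

\end{document}
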